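\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Hc}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Rigidity of harmonic measure by counting]{Rigidity of harmonic measure by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely supported admissible random walk on a non-elementary hyperbolic group, we give a short proof of Tanaka's theorem that the fundamental inequality $h\le lv$ is an equality exactly when the harmonic measure is comparable with the Hausdorff measure. The proof applies the Cauchy-Schwarz inequality to the number of occurrences of a fixed word along a geodesic. It uses no symbolic dynamics, ergodic theory or differentiation of measures. The same counting estimates also give the Hausdorff spectrum of the harmonic measure and the confinement of the random walk.
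\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\G$ be a non-elementary hyperbolic group with a word norm $|\cdot|$, and write $B_n$ and $S_n$ for the ball and the sphere of radius $n$ about the identity. Fix a finitely supported probability measure $\mu$ on $\G$ which is \emph{admissible}: its support generates $\G$ as a semigroup. It need not be symmetric. The random walk $\{x_n\}_{n=0}^\infty$ with step distribution $\mu$ and $x_0=1$ has entropy and drift
$$
h:=\lim_{n\to\infty}-\frac1n\E\log\mu^{\ast n}(x_n),\qquad l:=\lim_{n\to\infty}\frac1n\E|x_n|.
$$
They satisfy Guivarc'h's fundamental inequality $h\le lv$, where $v:=\lim_n (1/n)\log|B_n|$ \cite{Gu}. The question of when equality holds goes back to Vershik \cite{V}.

The answer involves the boundary $\partial\G$, with a visual metric $d_\e$ of parameter $\e>0$. Let $\Hc^D$ be its Hausdorff measure of dimension $D:=v/\e$, and let $\nu$ be the harmonic measure, that is, the law of $\lim_n x_n$. Let $G(x):=\sum_{n\ge0}\mu^{\ast n}(x)$ be the Green function. Our purpose is to give a simple proof of the main theorem of \cite{T}, which is the equivalence of (i) and (ii) below.

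\begin{theorem}[Tanaka]\label{thm1}
For every $\G$ and $\mu$ as above, the following are equivalent.
\begin{itemize}
\item[(i)] $h=lv$.
\item[(ii)] The measures $\nu$ and $\Hc^D$ are equivalent, with densities bounded away from $0$ and $\infty$.
\item[(iii)] The function $\log G(x)+v|x|$ is bounded on $\G$.
\end{itemize}
\end{theorem}

We prove this in Section \ref{proof}. The case of free groups is due to Ledrappier \cite{L}, and that of symmetric $\mu$ to Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM}. The earlier proofs for hyperbolic groups start from the Ancona inequality and have two stages. The first shows that $h=lv$ makes $\nu$ and $\Hc^D$ equivalent. In \cite{T} this uses an automatic structure, the H\"older continuity of the Martin kernel and transfer operators. In \cite{BHM} it uses the Green speed, estimates on the deviation of the walk from geodesics and a differentiation theorem for measures. Dussaule and Gekhtman \cite{DG} and Gekhtman and Tiozzo \cite{GT} extended the latter method to non-symmetric walks and to more general groups. The second stage bounds the densities by means of the ergodicity of $\G$ on $\partial\G\times\partial\G$. Condition (iii) is obtained last.

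We go from (i) to (iii) directly, without leaving the group. Put $a=G$ and $b=e^{-v|\cdot|}$. Both have mass of order $n$ on $B_n$, and if $h=lv$, then so does $\sqrt{ab}$. Fix $w\in\G$, and let $N(z)$ count the occurrences of $w$ along a geodesic from $1$ to $z$. In the inequality
$$
\Big(\sum_{B_n}\sqrt{ab}\,N\Big)^2\le\Big(\sum_{B_n}a\Big)\Big(\sum_{B_n}bN^2\Big),
$$
the left side is at least of order $n^4a(w)b(w)$, and the right side is at most of order $n^4b(w)^2$, as $n\to\infty$. Thus $a/b$ is bounded, and by symmetry so is $b/a$. This computation, carried out in Theorem \ref{rigid}, replaces both stages. The Ancona inequality is its only substantial input.

The estimates used along the way also yield the other two theorems in the introduction of \cite{T}. Following that paper, let
$$
\beta(\theta):=\lim_{n\to\infty}\frac1n\log\sum_{x\in S_n}G(x)^\theta\qquad(\theta\in\R)
$$
and, with the normalisation of \cite[Section 5]{T},
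$$
E_\alpha:=\Big\{\xi\in\partial\G\ \Big|\ \lim_{r\to0}\frac{\log\nu(B(\xi,r))}{\log r}=\frac\alpha\e\Big\}.
$$

\begin{theorem}[Tanaka]\label{thm2}
We have $\nu(E_{h/l})=1$. The function $\beta$ is of class $C^1$ on $\R$, and
$$
\dim_HE_\alpha=\frac{\alpha\theta+\beta(\theta)}{\e}\qquad\text{whenever }\alpha=-\beta'(\theta).
$$
\end{theorem}

\begin{theorem}[Tanaka]\label{thm3}
For every $p\in(0,1)$ there is a set $\G_p\subset\G$ such that $|\G_p\cap S_n|^{1/n}\to e^{h/l}$ and, with probability at least $1-p$, the random walk never leaves $\G_p$.
\end{theorem}

Neither result is needed for Theorem \ref{thm1}. We do not recover the piecewise analyticity of $\beta$, which is also shown in \cite{T}.

Let us indicate what is borrowed. The function $\beta$, the measures $\mu_\theta$ below, and the link between $h=lv$ and the failure of strict convexity of $\beta$ come from \cite{T}. Theorem \ref{rigid} is a version of the rigidity of the Manhattan curve. Cantrell and Tanaka \cite{CT} proved that rigidity for pairs of hyperbolic metrics through the ergodic theory of Patterson-Sullivan measures, and Cantrell, Carrasco, Corso and Rodr\'iguez Hertz \cite{CCCR} proved a symbolic version through thermodynamic formalism. Only the proof given here is, to our knowledge, new. Estimating sums over spheres by concatenation is the method of Gou\"ezel \cite[Lemma 2.5]{G} and, for systems with specification, of Bowen \cite{B}. Comparing two measures through $\sum\sqrt{ab}$ goes back to Kakutani \cite{Kak}, and inserting a fixed word at many places is familiar from growth tightness \cite{AL}.

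Section \ref{P} lists the results that we quote. Section \ref{W} contains the counting argument, Section \ref{HM} passes from the group to its boundary, and Section \ref{proof} completes the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{HS} and \ref{FR}.

\begin{notation}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$; the same notation applies to measures. Constants may depend on $\G$, its metrics, $\mu$ and the weights under discussion, but not on points or on radii. For a positive function $a$ on $\G$ and $A\subset\G$, we put $a(A):=\sum_{x\in A}a(x)$.
\end{notation}

\section{Preliminary}\label{P}

\subsection{Hyperbolic groups}
We refer to \cite{GdlH} for background. Let $d(x,y):=|x^{-1}y|$ and $(x|y):=(|x|+|y|-d(x,y))/2$. There is $\delta\ge0$ such that
\begin{equation}\label{hyp}
(x|y)\ge\min\{(x|z),(z|y)\}-\delta\qquad(x,y,z\in\G).
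\end{equation}
For each $z\in\G$ fix a geodesic $1=z(0),z(1),\dots,z(|z|)=z$, and put $z(i):=z$ for $i>|z|$. Then
\begin{equation}\label{near}
|x|+d(x,z)\le|z|+R\quad\Longrightarrow\quad d\big(x,z(|x|)\big)\le R+2\delta.
\end{equation}
This is clear if $|x|>|z|$. Otherwise the hypothesis reads $(x|z)\ge|x|-R/2$, and \eqref{hyp} gives $\big(x\big|z(|x|)\big)\ge|x|-R/2-\delta$.

Any two elements can be concatenated with bounded cancellation, by placing between them one of finitely many high powers of hyperbolic elements.

\begin{lemma}[\cite{G}, Lemma 2.4]\label{glue}
There is an integer $L\ge1$ such that for all $x,y\in\G$, some $g\in B_L$ satisfies $|xgy|\ge|x|+|y|$.
\end{lemma}

Choose such a $g$ for each pair and write $x\star y:=xgy$. By \eqref{near}, the element $z=x\star y$ satisfies
\begin{equation}\label{star}
0\le|z|-|x|-|y|\le L,\qquad d\big(x,z(|x|)\big)\le L+2\delta.
\end{equation}
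In particular, $z$ and $|x|$ determine $(x,y)$ up to a bounded number of choices. Letting $|y|\to\infty$ and taking a limit of geodesics, we also see that every $x$ is within $L+2\delta$ of a geodesic ray from $1$.

The space $\G\cup\partial\G$ is compact and metrisable, and the points of $\G$ are isolated in it. If $y_j\to\xi$ and $z_j\to\eta$ with $\xi,\eta\in\partial\G$, then
\begin{equation}\label{visual}
d_\e(\xi,\eta)\asymp\exp\big(-\e\liminf_{j\to\infty}(y_j|z_j)\big).
\end{equation}

We use two standard facts about a finite Borel measure $m$ on a compact metric space. Both follow from the mass distribution principle and the $5r$-covering lemma; see \cite[Chapters 1 and 8]{H}.
\begin{itemize}
\item[(H1)] If $m(B(\xi,r))\asymp r^D$ for all $\xi$ and all $0<r\le1$, then $m\asymp\Hc^D$.
\item[(H2)] If $m(E)>0$ and $\lim_{r\to0}\log m(B(\xi,r))/\log r=s$ for every $\xi\in E$, then $\dim_HE=s$.
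\end{itemize}

\subsection{Random walks on groups}
The walk converges almost surely to a point of $\partial\G$ \cite[Theorem 7.4]{K}, which is how $\nu$ is defined. Since $\G$ is non-amenable and $\mu$ is admissible, convolution by $\mu$ has spectral radius less than $1$ on $\ell^2(\G)$ \cite{DeGu}. Hence, for some $0<\rho<1$,
\begin{equation}\label{gap}
\mu^{\ast k}(x)\lesssim\rho^k\qquad(x\in\G,\ k\ge0).
\end{equation}
Thus $G$ is finite, $h>0$, and $l>0$ by the fundamental inequality.

Let $M:=\max\{|x| \mid \mu(x)>0\}$, and choose $K$ with $|B_n|\rho^{Kn}\le1$ for all $n$. The walk stays in $B_n$ up to time $n/M$. By \eqref{gap}, its expected number of visits to $B_n$ after time $Kn$ is bounded. So for every $\varphi:\G\to[0,1]$,
\begin{equation}\label{time}
\sum_{0\le k\le n/M}\E\varphi(x_k)\ \le\ \sum_{x\in B_n}G(x)\varphi(x)\ \le\ \sum_{0\le k\le Kn}\E\varphi(x_k)+C.
\end{equation}

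The probability of ever visiting $x$ is $F(x)=G(x)/G(1)>0$, and the Markov property gives $F(xy)\ge F(x)F(y)$. The Ancona inequality is the reverse estimate along geodesics.

\begin{theorem}[\cite{A}; see also \cite{INO}, Proposition 2.1]\label{Ancona}
We have $G(xy)\lesssim G(x)G(y)$ whenever $|xy|=|x|+|y|$.
\end{theorem}

\section{Weights}\label{W}

\subsection{Sums over spheres}

\begin{definition}
A function $a:\G\to(0,\infty)$ is a \emph{weight} with constant $C\ge1$ if
\begin{itemize}
\item[(W1)] $C^{-1}a(x)a(y)\le a(xy)\le Ca(x)a(y)$ whenever $|xy|=|x|+|y|$, and
\item[(W2)] $a(gxg')\le C^{|g|+|g'|}a(x)$ for all $g,x,g'\in\G$.
\end{itemize}
\end{definition}

Condition (W2) is equivalent to the lower bound $a(gxg')\ge C^{-|g|-|g'|}a(x)$. Hence products and real powers of weights are weights. Clearly $e^{-|\cdot|}$ is a weight. So is $G$, by Theorem \ref{Ancona} and the inequality $F(xy)\ge F(x)F(y)$. By \eqref{near}, (W1) and (W2), every weight satisfies, for each fixed $R$,
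\begin{equation}\label{mult}
a(xy)\asymp a(x)a(y)\qquad\text{if }|xy|\ge|x|+|y|-R.
\end{equation}
In particular, $a(x\star y)\asymp a(x)a(y)$ for all $x,y\in\G$.

\begin{lemma}\label{sphere}
For every weight $a$ there is $P(a)\in\R$ such that $a(S_n)\asymp e^{nP(a)}$. The implied constants depend on $a$ only through its constant $C$.
\end{lemma}

\begin{proof}
Cutting each $z\in S_{n+k}$ at $z(n)$ gives $a(S_{n+k})\lesssim a(S_n)a(S_k)$. The map $(x,y)\mapsto x\star y$ has bounded multiplicity on $S_n\times S_k$, so
$$
a(S_n)a(S_k)\lesssim\sum_{j=0}^La(S_{n+k+j})\lesssim a(S_{n+k})a(B_L)\lesssim a(S_{n+k}).
$$
Thus $\log a(S_n)$ is additive up to a bounded error. By Fekete's lemma, applied in both directions, it is within that error of a linear function of $n$.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{rigid}
Let $a$ and $b$ be weights with $P(a)=P(b)=0$ and $P(\sqrt{ab})\ge0$. Then $a\asymp b$.
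\end{theorem}

\begin{proof}
Put $m:=\sqrt{ab}$. By Lemma \ref{sphere}, for $n\ge1$,
$$
a(B_n)\lesssim n,\qquad b(B_n)\lesssim n,\qquad m(B_n)\gtrsim n.
$$
Fix $w\in\G$ of length $k\ge1$, and let $n\ge k+2L$. No constant below depends on $w$ or $n$. Let $W:=B_RwB_R$, where $R:=3L+2\delta$. An \emph{occurrence} in $z$ is an integer $i$ with
$$
0\le i\le|z|-k\quad\text{and}\quad z(i)^{-1}z(i+k)\in W.
$$
Let $N(z)$ be the number of occurrences in $z$.

We first bound the first moment of $N$ from below. For $x,y\in B_n$, let $z:=(x\star w)\star y\in B_{3n}$ and $i:=|x|$. Then $|z|\ge i+k+|y|$ and $d(x,z)\le k+|y|+2L$. By \eqref{near} and \eqref{star}, the points $x$ and $x\star w$ are within $2L+2\delta$ of $z(i)$ and $z(i+k)$, respectively. Hence $i$ is an occurrence in $z$, and $(z,i)$ determines $(x,y)$ up to a bounded number of choices. Since $m(z)\asymp m(x)m(w)m(y)$,
\begin{equation}\label{first}
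\sum_{z\in B_{3n}}m(z)N(z)\gtrsim m(B_n)^2m(w)\gtrsim n^2m(w).
\end{equation}

Next we bound the second moment from above. For $z\in B_{3n}$, the number $N(z)^2$ counts pairs $(i,j)$ of occurrences, and at most $6kn$ of these have $|i-j|<k$. A pair with $i+k\le j$ cuts the geodesic into five pieces,
$$
z=x\,w'\,y\,w''\,u,\qquad x,y,u\in B_{3n},\quad w',w''\in W,
$$
which determine $(z,i,j)$. By (W1) and (W2), we have $b(z)\lesssim b(x)b(y)b(u)b(w)^2$. The case $j+k\le i$ is symmetric. As $|W|\le|B_R|^2$,
\begin{equation}\label{second}
\sum_{z\in B_{3n}}b(z)N(z)^2\lesssim b(B_{3n})^3b(w)^2+kn\,b(B_{3n})\lesssim n^3b(w)^2+kn^2.
\end{equation}

By \eqref{first}, the Cauchy-Schwarz inequality and \eqref{second},
$$
n^4a(w)b(w)\lesssim\Big(\sum_{B_{3n}}mN\Big)^2\le a(B_{3n})\sum_{B_{3n}}bN^2\lesssim n^4b(w)^2+kn^3.
$$
Dividing by $n^4$ and letting $n\to\infty$ gives $a(w)\lesssim b(w)$. Exchanging $a$ and $b$ gives the reverse bound.
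\end{proof}

\section{Measure $\mu_\theta$}\label{HM}

By Lemma \ref{sphere}, the limit $\beta(\theta)=P(G^\theta)$ exists, and the weight
$$
a_\theta(x):=G(x)^\theta e^{-\beta(\theta)|x|}
$$
satisfies $a_\theta(S_n)\asymp1$. Clearly $\beta(0)=v$. Taking $\varphi=1$ in \eqref{time} gives $G(B_n)\asymp n$, so $\beta(1)=0$. Thus
$$
a_0=e^{-v|\cdot|},\qquad a_1=G.
$$
Let $\mu_\theta$ be a weak limit point, on $\G\cup\partial\G$, of the probability measures $a_\theta(\,\cdot\cap B_N)/a_\theta(B_N)$ as $N\to\infty$. It is carried by $\partial\G$, because $a_\theta(B_N)\asymp N$. The next two statements are versions of the shadow estimates of \cite{C}, \cite{INO} and \cite{T}. They follow directly from the definition.

\begin{lemma}\label{ball}
For every $\xi\in\partial\G$, every geodesic ray $\gamma$ from $1$ to $\xi$ and every $n\ge0$,
$$
\mu_\theta\big(B(\xi,e^{-\e n})\big)\asymp a_\theta(\gamma(n)).
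$$
\end{lemma}

\begin{proof}
Let $x:=\gamma(n)$ and $U:=\{z\in\G\mid(x|z)\ge n-R\}$. We have $(x|\gamma(j))=n$ for $j\ge n$. By \eqref{hyp} and \eqref{visual}, we can therefore fix $R\ge L$, and then an integer $k\ge0$, both independent of $\gamma$ and $n$, such that
$$
B(\xi,e^{-\e n})\cap\overline{\G\setminus U}=\emptyset,\qquad\overline U\cap\partial\G\subset B(\xi,e^{-\e(n-k)}).
$$
The set $U\cap B_N$ contains $x\star y$ for all $y\in B_{N-n-L}$. Each of its elements is of the form $xy$ with $y\in B_{N+n}$ and $|xy|\ge|x|+|y|-2R$. Hence \eqref{mult} gives $a_\theta(U\cap B_N)\asymp Na_\theta(x)$ for all large $N$. By the portmanteau theorem,
$$
\mu_\theta\big(B(\xi,e^{-\e n})\big)\lesssim a_\theta(\gamma(n))\lesssim\mu_\theta\big(B(\xi,e^{-\e(n-k)})\big).
$$
Replace $n$ by $n+k$ in the second inequality and use (W2).
\end{proof}

\begin{corollary}\label{ends}
We have $\mu_0\asymp\Hc^D$ and $\mu_1\asymp\nu$.
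\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{ball} and (H1). If $\varphi:\G\cup\partial\G\to[0,1]$ is continuous, then $\E\varphi(x_k)\to\int\varphi\,d\nu$. Dividing \eqref{time} by $G(B_n)\asymp n$ and passing to the limit gives $\int\varphi\,d\mu_1\asymp\int\varphi\,d\nu$, uniformly in $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}

The entropy enters through a variant of the usual proof of the fundamental inequality, which is the case $\theta=0$ of the next lemma.

\begin{lemma}\label{entropy}
For every $\theta\ge0$, we have $(1-\theta)h\le\beta(\theta)l$.
\end{lemma}

\begin{proof}
Since $\mu^{\ast n}\le G$ and $\mu^{\ast n}$ is supported in $B_{Mn}$,
$$
\E\big[\mu^{\ast n}(x_n)^{\theta-1}e^{-\beta(\theta)|x_n|}\big]\le a_\theta(B_{Mn})\le Cn.
$$
Jensen's inequality gives $(\theta-1)\E\log\mu^{\ast n}(x_n)-\beta(\theta)\E|x_n|\le\log(Cn)$. Divide by $n$ and let $n\to\infty$.
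\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition (iii) says that $a_0\asymp a_1$.

(i)$\Rightarrow$(iii). Since $l>0$, Lemma \ref{entropy} gives $\beta(1/2)\ge h/(2l)=v/2$. So $P(\sqrt{a_0a_1})=\beta(1/2)-v/2\ge0$, and $a_0\asymp a_1$ by Theorem \ref{rigid}.

(iii)$\Rightarrow$(i). We have $-\log\mu^{\ast n}(x_n)\ge-\log G(x_n)\ge v|x_n|-C$. Hence $h\ge lv$, and so $h=lv$.

(iii)$\Rightarrow$(ii). Lemma \ref{ball} and Corollary \ref{ends} give $\nu(B(\xi,r))\asymp r^D$ for $0<r\le1$. Now apply (H1).

(ii)$\Rightarrow$(iii). Corollary \ref{ends} gives $\mu_0\asymp\mu_1$. By Lemma \ref{ball}, $a_0\asymp a_1$ on the union of the geodesic rays from $1$. Every element of $\G$ is within $L+2\delta$ of this union, so $a_0\asymp a_1$ on $\G$ by (W2).
\end{proof}

\section{Hausdorff spectrum}\label{HS}

Fix $\theta\in\R$. The weights $a_\theta G^s$ with $|s|\le1$ have a common constant, so Lemma \ref{sphere} gives
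\begin{equation}\label{mgf}
\sum_{x\in S_n}a_\theta(x)G(x)^s\asymp e^{n(\beta(\theta+s)-\beta(\theta))}\qquad\text{uniformly in $|s|\le1$ and $n$.}
\end{equation}
By H\"older's inequality, $\beta$ is convex. To exclude a corner we adapt the classical argument against coexistence of phases in one dimension: an interface could be placed anywhere at bounded cost.

\begin{proposition}\label{diff}
The function $\beta$ is of class $C^1$, and $\beta'(1)=-h/l$.
\end{proposition}

\begin{proof}
Let $\beta'_-\le\beta'_+$ be the one-sided derivatives at $\theta$. Let $\lambda_n$ be the image of the measure $a_\theta(\,\cdot\cap S_n)$ under $f(x):=\log G(x)/|x|$, for $n\ge1$. These measures have bounded mass, and by (W2) they live on a common compact interval. Taking $s=t/n$ in \eqref{mgf}, we see that every weak limit point $\lambda$ satisfies
$$
\int e^{t(u-\beta'_+)}\,d\lambda(u)\asymp1\qquad\text{uniformly in $t>0$ and $\lambda$.}
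$$
Let $t\to\infty$. The upper bound forces $\lambda((\beta'_+,\infty))=0$, and then the lower bound gives $\lambda(\{\beta'_+\})\gtrsim1$. Negative $t$ give $\lambda(\{\beta'_-\})\gtrsim1$ in the same way. Hence there is $c>0$ such that $\liminf_n\lambda_n(I_\pm)\ge c$ for all open intervals $I_\pm\ni\beta'_\pm$.

Let $I$ be an open interval containing $q\beta'_++(1-q)\beta'_-$, where $0<q<1$. Take $x\in S_{\lfloor qn\rfloor}$ with $f(x)\in I_+$, and $y\in S_{n-\lfloor qn\rfloor}$ with $f(y)\in I_-$. Since $G(x\star y)\asymp G(x)G(y)$, we have $f(x\star y)\in I$ if $I_\pm$ are short enough and $n$ is large. Summing $a_\theta(x\star y)\asymp a_\theta(x)a_\theta(y)$ over these pairs and using \eqref{star},
$$
\liminf_{n\to\infty}\sum_{j=0}^L\lambda_{n+j}(I)\gtrsim c^2,
$$
with a constant independent of $I$. If $\beta'_-<\beta'_+$, there are arbitrarily many disjoint such intervals $I$, which contradicts the bound on the masses. So $\beta$ is differentiable and, being convex, of class $C^1$.

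By Lemma \ref{entropy}, the line $(1-\theta)h/l$ lies below $\beta$ for $\theta\ge0$. The two meet at $\theta=1$, so $\beta'(1)=-h/l$.
\end{proof}

What remains is the usual argument of multifractal analysis, as in \cite[Section 5]{T}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\alpha:=-\beta'(\theta)$. For $\eta>0$, let $A_\eta$ be the set of $x\in\G$ with $\big|\log G(x)+\alpha|x|\big|>\eta|x|$. By Markov's inequality and \eqref{mgf}, for $0<s\le1$,
$$
a_\theta(A_\eta\cap S_n)\lesssim\sum_\pm e^{n(\beta(\theta\pm s)-\beta(\theta)\pm s\alpha-s\eta)}.
$$
Both exponents are negative for small $s$. Therefore
\begin{equation}\label{finite}
a_\theta(A_\eta)<\infty.
\end{equation}

By Lemma \ref{ball} and Corollary \ref{ends}, the endpoint of a geodesic ray $\gamma$ from $1$ lies in $E_\alpha$ if and only if $(1/n)\log G(\gamma(n))\to-\alpha$. The endpoints of the rays from $1$ through a given $x$ form a closed set of diameter $\lesssim e^{-\e|x|}$, whose $\mu_\theta$-measure is $\lesssim a_\theta(x)$ by Lemma \ref{ball} and (W2). By \eqref{finite} and the Borel-Cantelli lemma, for $\mu_\theta$-almost every $\xi$ the rays from $1$ to $\xi$ meet each $A_{1/j}$ only finitely often. Thus $\mu_\theta(E_\alpha)=1$. For $\theta=1$ this gives $\nu(E_{h/l})=1$. Finally, at every $\xi\in E_\alpha$, Lemma \ref{ball} gives
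$$
\lim_{r\to0}\frac{\log\mu_\theta(B(\xi,r))}{\log r}=\frac{\alpha\theta+\beta(\theta)}\e,
$$
and (H2) completes the proof.
\end{proof}

\section{A finitary result}\label{FR}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply \eqref{finite} with $\theta=1$ and $\alpha=h/l$. For each $j\ge1$ choose $n_j$ with $G(A_{1/j}\setminus B_{n_j})\le2^{-j}p$, and put
$$
\G_p:=\G\setminus\bigcup_{j\ge1}\big(A_{1/j}\setminus B_{n_j}\big).
$$
The probability that the walk leaves $\G_p$ is at most its expected number of visits to the complement, which is $G(\G\setminus\G_p)\le p$. This bound also shows that $G(S_n\setminus\G_p)\to0$, so $G(\G_p\cap S_n)\asymp1$ for large $n$. Uniformly for $x\in\G_p\cap S_n$ we have $G(x)=e^{-nh/l+o(n)}$. Hence $|\G_p\cap S_n|=e^{nh/l+o(n)}$.
\end{proof}

\begin{thebibliography}{CCCR}

\bibitem[Anc]{A} Ancona A., {\it Positive harmonic functions and hyperbolicity}, Potential Theory, Prague 1987, Lecture Notes in Math. 1344, Springer, Berlin, 1988, 1-23.

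\bibitem[AL]{AL} Arzhantseva G. N., Lysenok I. G., {\it Growth tightness for word hyperbolic groups}, Math. Z. {\bf 241}, 597-611 (2002).

\bibitem[BHM]{BHM} Blach\`ere S., Ha\"issinsky P., Mathieu P., {\it Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 44}, 683-721 (2011).

\bibitem[Bow]{B} Bowen R., {\it Some systems with unique equilibrium states}, Math. Systems Theory {\bf 8}, 193-202 (1974).

\bibitem[CCCR]{CCCR} Cantrell S., Carrasco P. D., Corso E., Rodr\'iguez Hertz F., {\it The moduli space of quasimorphisms on subshifts and its pressure geometry}, arXiv:2610.26778 (2026).

\bibitem[CT]{CT} Cantrell S., Tanaka R., {\it The Manhattan curve, ergodic theory of topological flows and rigidity}, arXiv:2104.13451 (2021).

\bibitem[Coo]{C} Coornaert M., {\it Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. {\bf 159}, 241-270 (1993).

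\bibitem[DeG]{DeGu} Derriennic Y., Guivarc'h Y., {\it Th\'eor\`eme de renouvellement pour les groupes non moyennables}, C. R. Acad. Sci. Paris S\'er. A {\bf 277}, 613-615 (1973).

\bibitem[DuG]{DG} Dussaule M., Gekhtman I., {\it Entropy and drift for word metrics on relatively hyperbolic groups}, arXiv:1811.10849 (2018).

\bibitem[GT]{GT} Gekhtman I., Tiozzo G., {\it Entropy and drift for Gibbs measures on geometrically finite manifolds}, arXiv:1904.01187 (2019).

\bibitem[GdlH]{GdlH} Ghys E., de la Harpe P. (eds.), {\it Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Mathematics 83, Birkh\"auser, Boston, 1990.

\bibitem[Gou]{G} Gou\"ezel S., {\it Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. {\bf 27}, 893-928 (2014).

\bibitem[Gui]{Gu} Guivarc'h Y., {\it Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque {\bf 74}, 47-98 (1980).

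\bibitem[Hei]{H} Heinonen J., {\it Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem[INO]{INO} Izumi M., Neshveyev S., Okayasu R., {\it The ratio set of the harmonic measure of a random walk on a hyperbolic group}, Israel J. Math. {\bf 163}, 285-316 (2008).

\bibitem[Kai]{K} Kaimanovich V. A., {\it The Poisson formula for groups with hyperbolic properties}, Ann. of Math. (2) {\bf 152}, 659-692 (2000).

\bibitem[Kak]{Kak} Kakutani S., {\it On equivalence of infinite product measures}, Ann. of Math. (2) {\bf 49}, 214-224 (1948).

\bibitem[Led]{L} Ledrappier F., {\it Some asymptotic properties of random walks on free groups}, CRM Proc. Lecture Notes {\bf 28}, Amer. Math. Soc., Providence, RI, 2001, 117-152.

\bibitem[Tan]{T} Tanaka R., {\it Hausdorff spectrum of harmonic measure}, arXiv:1411.2312 (2014).

\bibitem[Ver]{V} Vershik A. M., {\it Dynamic theory of growth in groups: entropy, boundaries, examples}, Russian Math. Surveys {\bf 55}:4, 667-733 (2000).

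\end{thebibliography}
\end{document}
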